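\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Comment on the quantum Battle of the Sexes:\\ every equilibrium outcome under unrestricted tactics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In a Comment \cite{benjamin} on the scheme of Marinatto and Weber \cite{MW}, Benjamin argued that quantizing {\em Battle of the Sexes} does not leave the game with a single solution. He closed by suggesting, for one maximally entangled initial state, that the classical dilemma returns in full once the players may use any `tactic' that quantum mechanics allows. The equilibria of this unrestricted game were left undetermined. Here we find all of their outcomes, for every finite-dimensional pure initial state and for any number $n$ of venues at which the couple might meet, and we draw two conclusions. Firstly, with the usual two venues entanglement is worth exactly as much as a public lottery. Each state supports a finite, explicit list of outcomes, all of them mixtures of the three classical equilibria, and no state removes the dilemma. Secondly, this equivalence is special to two venues. With three there are equilibria that no lottery reproduces, and with six the set of equilibrium outcomes is not closed. When $n$ is allowed to vary, it is {\em undecidable} whether a given distribution is an equilibrium outcome.

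The game is as follows. If both players choose venue $a\in\{1,\dots,n\}$, then player 1 receives $\gamma+u_a$ and player 2 receives $\gamma+v_a$, where $u_a,v_a>0$. If they choose differently, each receives $\gamma$. The traditional game has $n=2$ and
\[
u_1=v_2=\alpha-\gamma,\qquad u_2=v_1=\beta-\gamma,
\]
with $\alpha>\beta>\gamma$. The players are supplied with a state $\sum_{ij}M_{ij}\ket{i}\ket{j}$, whose Schmidt weights $\lambda_1,\dots,\lambda_d$ are the nonzero eigenvalues of $MM^\dagger$. A tactic may involve ancillas, intermediate measurements and random choices. Together with the final readout it amounts to an arbitrary $n$-outcome positive operator valued measure (POVM). Let $\{A_a\}$ be the POVM of player 1, and let $\{B_b\}$ be the transpose of that of player 2. The {\em outcome} is the distribution
\begin{equation}
p_{ab}=\Tr(A_aMB_bM^\dagger),
\end{equation}
and $(M,A,B)$ is an equilibrium if neither player gains by changing her POVM. By a {\em lottery} we mean a convex combination of the outcomes of classical Nash equilibria, which is what a publicly observed random number can achieve.

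Later attempts to resolve the dilemma varied the initial state but kept only the identity and the spin flip as tactics \cite{nawaz,frackiewicz}, while other studies allowed single-qubit unitaries \cite{du,dahl}. With unrestricted tactics the scheme coincides with the model of Deckelbaum \cite{deckelbaum}. He showed that every equilibrium outcome is a correlated equilibrium in the sense of Aumann, and he exhibited one correlated equilibrium of a $2\times2$ game that no pure state attains. He also asked whether the least number of qubits needed for an attainable outcome can be computed efficiently. (Purity matters here, since a mixed state can simply store the advice of a mediator \cite{zhang}.) Wei and Zhang \cite{wei} gave a semidefinite test for whether a given state, with given measurements, is an equilibrium, but the test does not say which outcomes occur. Bell inequalities are known to enter game theory when players have private types \cite{bayesian}. In the present game there are no types.

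Our main result is the following. {\em A distribution $p$ is an equilibrium outcome for a state with Schmidt weights $\lambda_1,\dots,\lambda_d$ if and only if there are $d\times d$ Hermitian projectors $\Pi_1,\dots,\Pi_n$, and a positive definite matrix $E$ commuting with each of them, such that}
\begin{equation}
T_{ab}\equiv v_au_b\,p_{ab}=\Tr(E^2\Pi_a\Pi_b)
\label{gram}
\end{equation}
{\em and the eigenvalues of}
\begin{equation}
E^2\Big(\sum_a\frac{\Pi_a}{v_a}\Big)\Big(\sum_b\frac{\Pi_b}{u_b}\Big)
\label{spec}
\end{equation}
{\em are $\lambda_1,\dots,\lambda_d$.} The projectors need not commute with one another, and their sum need not be the identity.

The proof uses two standard facts, and in it we allow $M$ to be unnormalized. Player 1 maximizes $\sum_a\Tr(A_aR_a)$ with $R_a=u_aMB_aM^\dagger$. Her POVM is optimal if and only if some Hermitian $\Gamma$ satisfies \cite{holevo}
\begin{equation}
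\Gamma\geq R_a,\qquad(\Gamma-R_a)A_a=0\qquad\text{for all }a.
\label{opt}
\end{equation}
Player 2 obeys the same condition with $B_b$ and $v_bM^\dagger A_bM$ in place of $A_a$ and $R_a$. The second fact is that, for isometries $V$ and $W$, the triple $(VMW^\dagger,A,B)$ is an equilibrium if and only if $(M,V^\dagger AV,W^\dagger BW)$ is one, with the same outcome. Indeed the outcome depends only on the compressed POVMs, and every POVM on the smaller space is such a compression. Hence only the Schmidt weights of the state matter, and by Naimark dilation we may take both measurements to be projective.

We begin by absorbing the players' conflict of interest into the state. For projective $A$ and $B$, put
\[
X=\sum_a\sqrt{v_a}\,A_a,\quad Y=\sum_b\sqrt{u_b}\,B_b,\quad M'=XMY.
\]
Then $M'B_aM'^\dagger=XR_aX$. Since $X$ is invertible and commutes with each $A_a$, a matrix $\Gamma$ satisfies Eq.~(\ref{opt}) exactly when $X\Gamma X$ satisfies it with $M'B_aM'^\dagger$ in place of $R_a$. The same holds for player 2, using $Y$. Thus $(M,A,B)$ is an equilibrium if and only if $(M',A,B)$ is an equilibrium of the {\em common-interest game}, in which all $u_a=v_a=1$.

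Write $M'=VNW^\dagger$, where $N>0$ is $d\times d$ and $V,W$ are isometries, and define
\begin{align*}
F_a&=V^\dagger A_aV, & K_a&=N^{1/2}F_aN^{1/2},\\
G_b&=W^\dagger B_bW, & L_b&=N^{1/2}G_bN^{1/2}.
\end{align*}
In these terms
\begin{equation}
T_{ab}=\Tr(A_aM'B_bM'^\dagger)=\Tr(K_aL_b).
\label{KL}
\end{equation}
Moreover $M=X^{-1}VNW^\dagger Y^{-1}$, so $MM^\dagger$ has the same nonzero eigenvalues as $(V^\dagger X^{-2}V)N(W^\dagger Y^{-2}W)N$. Conjugating by $N^{1/2}$, we see that the $\lambda_i$ are the eigenvalues of
\begin{equation}
\Big(\sum_aK_a/v_a\Big)\Big(\sum_bL_b/u_b\Big).
\label{KLspec}
\end{equation}

Next we let each player imitate the other. In the common-interest equilibrium $(N,F,G)$ both earn $\sum_a\Tr(K_aL_a)$, apart from the constant term. Player 1 would earn $\sum_a\Tr L_a^2$ by switching to $G$, and player 2 would earn $\sum_a\Tr K_a^2$ by switching to $F$. Neither switch is profitable, and adding the two gains gives
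\begin{equation}
\sum_a\Tr\big[(K_a-L_a)^2\big]\leq0.
\label{imitate}
\end{equation}
Hence $K_a=L_a$ and $F_a=G_a$. The two players now face the same condition (\ref{opt}), with $R_a=N^{1/2}K_aN^{1/2}$. On writing $\Gamma=N^{1/2}EN^{1/2}$ it becomes
\begin{equation}
E\geq K_a,\qquad EK_a=K_a^2 .
\label{EK}
\end{equation}
Summing the inequalities gives $nE\geq N>0$. The equations show that $EK_a$ is Hermitian, so $E$ commutes with $K_a$, and they then show that $\Pi_a=E^{-1}K_a$ is a Hermitian projector. Substituting $K_a=L_a=E\Pi_a$ into (\ref{KL}) and (\ref{KLspec}) yields (\ref{gram}) and (\ref{spec}).

For the converse, suppose that $E$ and the $\Pi_a$ are given, and put $K_a=E\Pi_a$ and $N=\sum_aK_a$. Since the matrix (\ref{spec}) is invertible, the projectors have no common null vector, and so $N>0$. The matrices $F_a=N^{-1/2}K_aN^{-1/2}$ form a POVM and Eq.~(\ref{EK}) holds, so $(N,F,F)$ is a common-interest equilibrium. Dilate $F$ to a projective measurement $A=B$ by an isometry $V$, and set $M=X^{-1}VNV^\dagger Y^{-1}$. By the equivalence above, $(M,A,B)$ is an equilibrium of the original game. By (\ref{KL}) and (\ref{KLspec}) it has the required outcome and Schmidt weights. This completes the proof \cite{pgm}.

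Let ${\cal Q}_n$ be the set of outcomes attained in equilibrium by {\em some} pure state. It consists of all distributions of the form (\ref{gram}), in any finite dimension. Indeed, once the common null space of the projectors is discarded, (\ref{spec}) is a product of two positive definite matrices and has trace $\sum_{ab}p_{ab}=1$, so its eigenvalues are the Schmidt weights of a state. The case $d=1$ gives the classical Nash equilibria: one selects a nonempty set of venues and takes $p_{ab}\propto1/(v_au_b)$ for $a,b$ in that set. The lotteries are therefore precisely the outcomes that can be written with {\em commuting} projectors.

We can now settle the traditional game. Let $\delta_1$ and $\delta_2$ be the outcomes in which the players meet with certainty at the first and second venue, and let $m$ be the outcome of the classical mixed equilibrium. {\em The equilibrium outcomes for a given state are exactly those obtained as follows. Divide the Schmidt weights into singletons and pairs, in any way. For each singleton $\lambda_i$ take one of $\lambda_i\delta_1$, $\lambda_i\delta_2$, $\lambda_im$, for each pair take}
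\begin{equation}
\sqrt{\lambda_i\lambda_j}\,(\delta_1+\delta_2)+\big(\sqrt{\lambda_i}-\sqrt{\lambda_j}\big)^2m,
\label{pair}
\end{equation}
{\em and add the contributions.}

To see this, apply Jordan's lemma to $\Pi_1$ and $\Pi_2$ within each eigenspace of $E$. The space splits into invariant blocks of dimension one, which give the singletons, and blocks of dimension two. On a block of the latter kind $E^2$ is a scalar $e$, both projectors have rank one, and $\Tr(\Pi_1\Pi_2)=c$ with $0\leq c<1$. Its contribution to $T$ is
\begin{equation}
e(1-c)\begin{pmatrix}1&0\\0&1\end{pmatrix}+ec\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\label{block}
\end{equation}
In the traditional game the products $u_1v_1$, $u_2v_2$, $u_1u_2$ and $v_1v_2$ all equal $\kappa=(\alpha-\gamma)(\beta-\gamma)$. The block therefore contributes weight $e(1-c)/\kappa$ to each of $\delta_1$ and $\delta_2$, and the rest of its weight to $m$. Since $\det(x\Pi_1+y\Pi_2)=xy(1-c)$, the determinant of (\ref{spec}) on the block is $[e(1-c)/\kappa]^2$, and this must equal $\lambda_i\lambda_j$. The trace $\lambda_i+\lambda_j$ is the total weight of the block. This gives (\ref{pair}). Every pair of weights occurs, because $e(1-c)>0$ and $ec\geq0$ can be chosen independently.

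It follows that ${\cal Q}_2$ is the triangle with vertices $\delta_1$, $\delta_2$ and $m$, whatever the amount of entanglement available. For every state the list contains $\delta_1$, the only outcome paying $\alpha$ to player 1, and $\delta_2$, the only outcome paying $\alpha$ to player 2. The players thus always disagree about which equilibrium is best, and the only compromises on offer are classical ones. This is a precise form of the suggestion in Ref.~\cite{benjamin}.

The list also shows what each particular state can do. The state $(\ket{00}+\ket{11})/\sqrt2$ of Ref.~\cite{MW} supports exactly six outcomes, namely the vertices of the triangle and the midpoints of its sides. A two-qubit state with concurrence $C=2\sqrt{\lambda_1\lambda_2}$ strictly between $0$ and $1$ supports exactly ten. Only two of the ten pay the players equally, namely $m$ and the outcome (\ref{pair}), and the latter pays each of them
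\begin{equation}
C\,\frac{\alpha+\beta}{2}+(1-C)\,\frac{\alpha\beta-\gamma^2}{\alpha+\beta-2\gamma}.
\end{equation}
In any dimension, paying $(\alpha+\beta)/2$ to both players leaves no weight for $m$, so only equal weights may be paired. Such an equilibrium therefore exists if and only if the Schmidt weights can be divided into two groups, each of total $1/2$.

The constraint that separates the triangle from the other correlated equilibria is $T_{12}=T_{21}$, and it survives small errors. Suppose that neither player can gain more than $\epsilon$, and put $\mu=\alpha-\gamma$. By semidefinite duality some $\Gamma\geq R_a$ has $\sum_a\Tr[(\Gamma-R_a)A_a]\leq\epsilon$. Conjugation by $X$ multiplies the $a$th term by $v_a\leq\mu$, so player 1 can gain at most $\mu\epsilon$ in the common-interest game, and likewise player 2. The right side of (\ref{imitate}) becomes $2\mu\epsilon$, and its two terms are equal because $K_1+K_2=L_1+L_2=N$. Now $T_{12}-T_{21}=\Tr[N(K_1-L_1)]$ and $\Tr N^2=\sum_{ab}T_{ab}\leq\mu^2$. The Cauchy--Schwarz inequality gives
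\begin{equation}
\big|(\beta-\gamma)^2p_{12}-(\alpha-\gamma)^2p_{21}\big|\leq\mu^{3/2}\sqrt{\epsilon},
\end{equation}
independently of the dimension.

Our second conclusion concerns larger $n$. Traces of products of projectors, as in Eq.~(\ref{gram}), also describe the `synchronous' correlations of Bell experiments \cite{paulsen}. The phenomena of those experiments therefore reappear here, although the players are asked no questions. Take $n=3$. Numbers $z_a\in\{0,1\}$ satisfy $z_1z_2+z_2z_3\leq z_2+z_1z_3$, so every lottery obeys the Bell--Wigner inequality \cite{wigner}
\begin{equation}
T_{12}+T_{23}\leq T_{22}+T_{13}.
\end{equation}
Let $E$ be a scalar, and let $\Pi_1,\Pi_2,\Pi_3$ project onto real unit vectors at angles $-30^\circ$, $0$ and $30^\circ$. The two sides are then in the ratio $6:5$. Hence for any payoffs some two-qubit state supports an equilibrium that is not a lottery. In the common-interest game the state and outcome are
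\[
\frac{5\ket{00}+\ket{11}}{\sqrt{26}},\qquad
p=\frac1{26}\begin{pmatrix}4&3&1\\3&4&3\\1&3&4\end{pmatrix}.
\]
Such equilibria do not enlarge the set of efficient payoffs, since lotteries over the pure equilibria already avoid all mismatches.

{\em For $n\geq6$ the set ${\cal Q}_n$ is not closed, and no fixed Schmidt rank suffices for all its points.} Here we adapt the argument of Dykema, Paulsen and Prakash \cite{DPP}. It rests on the fact that, for every rational $t$ between $(5-\sqrt5)/2$ and $(5+\sqrt5)/2$, there are five finite-dimensional projectors with sum $tI$ \cite{KRS}. Use these as $\Pi_1,\dots,\Pi_5$, with $\Pi_6=I$, any further projectors zero, and $E$ a scalar. The resulting outcome is supported on the first six venues and obeys
\begin{equation}
\sum_{a,b\leq6}c_ac_bT_{ab}=0,\qquad c=(1,1,1,1,1,-t).
\label{null}
\end{equation}
Consider any representation (\ref{gram}) of an outcome with these two properties. The left side of (\ref{null}) is $\Tr[E^2(\sum_ac_a\Pi_a)^2]$, so $\Pi_1+\dots+\Pi_5=t\,\Pi_6$, and $\Pi_6\neq0$ because $p\neq0$. Taking traces, $t$ times the rank of $\Pi_6$ is an integer. Thus $t$ is rational and $d$ is at least its denominator, which can be arbitrarily large. Now let $t$ tend to an irrational number, along a sequence for which the outcomes converge. The limit has both properties with irrational $t$, and so lies outside ${\cal Q}_n$.

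Finally, {\em no algorithm can decide, given $n$ and a rational distribution $p$, whether $p\in{\cal Q}_n$, even for the common-interest game.} Consider $s$ questions $x,y$ with $k$ answers $i,j$. Let ${\cal S}$ be the convex set of arrays
\[
q(i,j|x,y)=\Tr(\rho P_{xi}P_{yj}),
\]
where each $\{P_{xi}\}_i$ is a finite-dimensional projective measurement and $\rho$ is a density matrix commuting with them all. We use the theorem of Ji {\em et al} \cite{MIP} in the following form. From any Turing machine one can compute $s$, $k$ and a linear function $\omega$ with nonnegative rational coefficients, the winning probability of a nonlocal game. If the machine halts then $\omega=1$ somewhere on ${\cal S}$, and otherwise $\omega\leq1/2$ throughout ${\cal S}$.

Take the $n=sk$ pairs $(x,i)$ as venues. For $q$ in the affine hull of ${\cal S}$, put $p_{xi,yj}=q(i,j|x,y)/s^2$. If $q\in{\cal S}$ then $p\in{\cal Q}_n$, by Eq.~(\ref{gram}) with $E^2=\rho/s^2$ on the support of $\rho$. Conversely, let $p$ have the form (\ref{gram}) and put $\rho=s^2E^2$. For $i\neq j$ we have $\Tr(\rho\,\Pi_{xi}\Pi_{xj})=q(i,j|x,x)=0$, so $\Pi_{xi}\Pi_{xj}=0$ and $Z_x=\sum_i\Pi_{xi}$ is a projector. Also $\Tr(\rho Z_xZ_y)=1$ for all $x,y$, so $\Tr[\rho(Z_x-Z_y)^2]=0$ and the $Z_x$ coincide. Restricting to their common range shows that $q\in{\cal S}$. A membership test for ${\cal Q}_n$ would thus give one for the rational points of ${\cal S}$.

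Such a test would decide halting, by the kind of reduction already known for general quantum correlations \cite{MIP,FMS}. Each $q\in{\cal S}$ is a fixed affine function of the coordinates $q(i,i|x,x)$ and $q(i,j|x,y)$ with $i,j<k$ and $x<y$. The deterministic arrays in which at most two questions have an answer other than $k$ affinely span this coordinate space. Their convex hull ${\cal D}\subset{\cal S}$ therefore contains a ball of computable radius $r>0$. If $\omega(q)=1$ for some $q\in{\cal S}$, then $\frac34q+\frac14{\cal D}$ lies in ${\cal S}$, contains a ball of radius $r/4$, and has $\omega\geq3/4$ throughout. Choose a finite rational grid that meets every such ball in the unit cube. The machine halts if and only if some grid point with $\omega\geq3/4$ belongs to ${\cal S}$, and the claim follows.

For fixed $d$, on the other hand, Eq.~(\ref{gram}) is a finite system of polynomial conditions, which is decidable by Tarski's theorem. The Schmidt rank needed for a rational $p\in{\cal Q}_n$ therefore has no computable bound in terms of the length of the description of $p$. An algorithm that found the least number of qubits within a computable time limit would supply such a bound. The answer to Deckelbaum's question is thus negative, already for two players.

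We end by locating the boundary of the first conclusion among two-player games in general. Any $2\times2$ game with two strict pure equilibria, such as Chicken or Stag Hunt, takes our form after relabeling actions and adding to each payoff a function of the opponent's action. Neither change affects the equilibria. Equation~(\ref{block}) holds for all $u_a,v_a$, so the equilibrium outcomes are exactly the lotteries. In particular the example of Ref.~\cite{deckelbaum} is excluded simply because $T_{12}\neq T_{21}$. In all other $2\times2$ games even the correlated equilibria are lotteries \cite{other}, and any lottery can be run by measuring a shared state in its Schmidt basis. Hence {\em pure entanglement and public lotteries give the same equilibrium outcomes in every $2\times2$ game}.

This fails as soon as one player has a third action. Take the payoff table and state
\[
\begin{pmatrix}(1,3)&(2,2)&(0,0)\\(0,0)&(0,2)&(2,3)\end{pmatrix},\qquad
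M\propto\begin{pmatrix}2&1&1\\1&1&2\end{pmatrix},
\]
and let both players measure in the standard basis. Write $w_b$ for the columns of the integer matrix. Player 1 acts optimally because
\[
R_1-R_2\propto w_1w_1^\dagger+2w_2w_2^\dagger-2w_3w_3^\dagger={\rm diag}(4,-5).
\]
For player 2 the operators in Eq.~(\ref{opt}) are $M^\dagger D_bM$, with $D_b={\rm diag}(3,0)$, ${\rm diag}(2,2)$, ${\rm diag}(0,3)$. Let $H=4I-2\sigma_x$. Each $H-D_b$ is positive semidefinite and annihilates $w_b$, so $\Gamma=M^\dagger HM$ shows that she also acts optimally. This equilibrium has $p_{12}=p_{22}=1/12$. In a classical equilibrium that uses the middle column, player 1 must choose the first row with probability between $1/3$ and $2/3$. She is then indifferent between the rows, which requires that the third column be used, and this forces the probability to be $1/3$. Every lottery therefore has $p_{22}=2p_{12}$, and none reproduces the quantum outcome.

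\begin{thebibliography}{99}
\bibitem{other} Let $g_b$ be the gain to player 1 from her first action over her second when player 2 plays $b$, and define $h_a$ likewise for player 2. If $g_1g_2\geq0$, relabel so that $g_1,g_2\geq0$. A correlated equilibrium then has $p_{2b}=0$ whenever $g_b>0$, so conditioning on any $b$ gives a Nash equilibrium. The case $h_1h_2\geq0$ is symmetric. Otherwise relabel so that $g_1>0>g_2$. If $h_1>0>h_2$ there are two strict pure equilibria. If $h_1<0<h_2$, the incentive constraints on $t_{ab}=|h_ag_b|\,p_{ab}$ read $t_{11}\geq t_{12}\geq t_{22}\geq t_{21}\geq t_{11}$, so $p$ is the mixed Nash equilibrium.
\end{thebibliography}

\end{document}
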